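\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Torus knots of braid index three and five]{The cobordism distance between torus knots of braid index three and five}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cobordism distance between two knots is the least genus of a smooth cobordism joining them. Feller and Park classified the pairs of torus knots at distance one, apart from the pair $T(3,14)$ and $T(5,8)$. We show that these two knots are at distance one, and that the cobordism can be taken to be decomposable Lagrangian. More generally, we compute the cobordism distance between every torus knot of braid index three and every torus knot of braid index five.
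\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $J$ be oriented knots in $S^3$. Their \emph{cobordism distance} $d(K,J)$ is the least genus of a smooth, connected, oriented surface in $S^3\times[0,1]$ running from $K$ to $J$. Equivalently,
$$d(K,J)=g_4(K\#-J),$$
where $g_4$ is the smooth slice genus and $-J$ is the reversed mirror image of $J$. Kronheimer and Mrowka \cite{km} proved that the positive torus knot $T(p,q)$ has slice genus $(p-1)(q-1)/2$, which gives its distance from the unknot.

Much less is known about the distance between two nontrivial torus knots. Baader \cite{baa} gave coarse estimates. Feller \cite{fel} found the exact value when the two braid indices sum to at most six, and Baader, Feller, Lewark and Zentner \cite{bflz} found it for braid indices two and six. These computations cover no pair of distinct braid indices that are both at least three.

Feller and Park \cite{fp} determined which pairs of torus knots are at distance one, with a single exception. They ask whether
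$$d(T(3,14),T(5,8))=1$$
\cite[Question 1.1]{fp}. As a step towards a negative answer, they also ask whether there is a decomposable Lagrangian cobordism between these knots \cite[Question 1.10]{fp}, and whether their fiber surfaces differ by plumbing two positive Hopf bands. The answer to all three questions is yes. Our results are as follows.
\begin{itemize}
\item For $m\geq 1$ prime to $3$ and $n\geq 6$ prime to $5$,
$$d(T(3,m),T(5,n))=\max\Bigl\{|2n-1-m|,\ \Bigl|2n-1-m-\Bigl\lfloor \tfrac{2(n-1)}{5}\Bigr\rfloor\Bigr|\Bigr\}$$
(Theorem \ref{main}).
\item This distance equals the difference of the slice genera if and only if $5m\leq 9n-2$, and in that case it is realized by a piece of a complex algebraic curve (Corollary \ref{optimal}).
\item The knots $T(3,14)$ and $T(5,8)$ are at distance one. This completes the classification of genus one cobordisms between torus knots (Corollary \ref{genusone}).
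\item There is a decomposable Lagrangian cobordism of genus one from $T(3,14)$ to $T(5,8)$, and the second fiber surface is obtained from the first by two positive Hopf plumbings (Theorem \ref{lag}).
\end{itemize}

The lower bounds come from the invariants $\tau$ and $\Upsilon$ and were already available. What is new is the construction of cobordisms that attain them.

Section \ref{background} fixes notation and recalls the lower bounds. In Section \ref{removing}, we convert a $5$-braid containing $k$ full twists into a $3$-braid by $2k$ saddle moves. Section \ref{torus} applies this to torus knots. Section \ref{lagrangian} treats the pair $T(3,14)$, $T(5,8)$ using positive braid words only.

\section{Background on braids and cobordisms}
\label{background}

\subsection{Braid moves}

Let $B_r$ be the braid group with generators $\sigma_1,\dots,\sigma_{r-1}$, and regard $B_{r-1}$ as a subgroup of $B_r$. Conjugacy is denoted by $\sim$. Put
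$$\delta_r=\sigma_1\cdots\sigma_{r-1},\qquad F_r=\delta_r^{\,r},\qquad L_r=\sigma_{r-1}\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_{r-1}.$$
The closure of $\delta_p^{\,q}$ is $T(p,q)$. The full twist $F_r$ is central in $B_r$, and $F_r=F_{r-1}L_r$. Since $L_r=\sigma_{r-1}L_{r-1}\sigma_{r-1}$, we have
\begin{equation}
\label{absorb}
F_r\,\sigma_{r-1}^{-1}=F_{r-1}\,\sigma_{r-1}\,L_{r-1}.
\end{equation}

To shorten words, write
$$a=\sigma_1,\quad b=\sigma_2,\quad c=\sigma_3,\quad e=\sigma_4,\qquad t=F_3,\quad T=F_4.$$
Thus $a$ commutes with $c$, and $e$ commutes with all of $B_3$. If $x$ and $y$ are consecutive generators, in either order, then
\begin{equation}
\label{slide}
xy^ix^{-1}=y^{-1}x^iy\qquad\text{for all }i\in\mathbb{Z}.
\end{equation}
In $B_3$, conjugation by $aba$ interchanges $a$ and $b$, and
\begin{equation}
\label{twist}
t=(ab)^3=(a^2b)^2=(ab^2)^2,\qquad L_3=ba^2b=ta^{-2}.
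\end{equation}
In particular, $ba^2b$ commutes with $a$.

For braids $\beta$ and $\beta'$, each with a specified number of strands, write $\beta\succeq\beta'$ if $\beta'$ is obtained from $\beta$ by finitely many of the following moves.
\begin{enumerate}
\item[(M1)] Replace a braid by a conjugate.
\item[(M2)] Replace $u\sigma_iv$ by $uv$.
\item[(M3)] Replace $u\sigma_{r-1}\in B_r$, where $u\in B_{r-1}$, by $u\in B_{r-1}$.
\end{enumerate}
For $\beta\in B_r$, let $\ell(\beta)$ be its exponent sum minus $r-1$. Moves (M1) and (M3) change neither the closure nor $\ell$. Move (M2) changes the closure by an oriented saddle move and lowers $\ell$ by one. So if $\beta\succeq\beta'$, then the two closures are related by $\ell(\beta)-\ell(\beta')$ saddle moves. A sequence of $N$ saddle moves from one knot to another traces out a connected cobordism of genus $N/2$.

A \emph{band} is a conjugate of a generator $\sigma_i$, and a braid is \emph{quasipositive} if it is a product of bands. A cobordism is \emph{algebraic} if it is the part of a smooth algebraic curve in $\mathbb{C}^2$ lying between two concentric spheres. Building on work of Rudolph and Orevkov, Feller proved the following \cite[Lemma 6]{fel}.

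\begin{lemma}[Feller]
\label{alg}
Let $\beta'\in B_r$ be quasipositive, and let $\beta\in B_r$ be the product of $\beta'$ with some bands. Then there is an algebraic cobordism between the closures of $\beta'$ and $\beta$.
\end{lemma}

\subsection{Lower bounds}

We use the invariant $\tau$ of Ozsv\'ath and Szab\'o \cite{os} and the function $\Upsilon$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{oss}.

\begin{theorem}[Ozsv\'ath--Szab\'o, Ozsv\'ath--Stipsicz--Szab\'o]
\label{bounds}
For $0<x\leq 1$, both $\tau(K)$ and $\Upsilon_K(x)/x$ are concordance homomorphisms bounded in absolute value by $g_4(K)$. Moreover $\tau(T(p,q))=(p-1)(q-1)/2$, and
$$\Upsilon_{T(p,p+1)}(x)=-i(i+1)-\tfrac12\,p(p-1-2i)x\qquad\text{for }x\in\bigl[\tfrac{2i}{p},\tfrac{2i+2}{p}\bigr].$$
\end{theorem}

The last formula is quoted in the form given in \cite[Proposition 2.1]{fk}. The remaining torus knots are handled by \cite[Proposition 2.2]{fk}.

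\begin{theorem}[Feller--Krcatovich]
\label{recursion}
If $p<q$ are coprime positive integers, then $\Upsilon_{T(p,q)}=\Upsilon_{T(p,q-p)}+\Upsilon_{T(p,p+1)}$.
\end{theorem}

Put $D(n)=\lfloor 2(n-1)/5\rfloor$. Thus $D(5k+j)=2k$ for $j=1,2,3$, and $D(5k+4)=2k+1$.

\begin{corollary}
\label{lower}
If $m$ is prime to $3$ and $n$ is prime to $5$, then
$$d(T(3,m),T(5,n))\geq\max\{|2n-1-m|,\ |2n-1-m-D(n)|\}.$$
\end{corollary}

\begin{proof}
Let $\varphi(K)=-\frac32\Upsilon_K(\frac23)$. By Theorem \ref{bounds}, $\varphi(T(p,p+1))=1,3,5,8$ for $p=2,3,4,5$. Theorem \ref{recursion} then gives $\varphi(T(3,m))=m-1$, and
$$\varphi(T(5,5k+j))=8k,\quad 8k+2,\quad 8k+4,\quad 8k+5\qquad\text{for }j=1,2,3,4.$$
Hence $\varphi(T(5,n))=2n-2-D(n)$. Also $\tau(T(3,m))=m-1$ and $\tau(T(5,n))=2n-2$. The differences of $\tau$ and of $\varphi$ are both lower bounds for the distance.
\end{proof}

\section{Removing strands from twisted braids}
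\label{removing}

Words for powers of the full twist in which some generators occur rarely were used by Lowrance \cite{low} to bound the Turaev genus of closed $3$-braids, and by Feller \cite{fel} and Baader, Feller, Lewark and Zentner \cite{bflz} to construct cobordisms. We produce such words by first inserting negative letters and then absorbing each of them into a full twist.

\begin{lemma}
\label{trade}
Let $r\geq 3$ and $s=\sigma_{r-1}$. Suppose that
$$\beta=u_0s^{\varepsilon_1}u_1\cdots s^{\varepsilon_p}u_p\in B_r,$$
where $p\geq 1$, each $u_i$ lies in $B_{r-1}$, each $\varepsilon_i$ is $\pm1$, and exactly $k$ of the $\varepsilon_i$ are $-1$. Let $\beta^\flat\in B_{r-1}$ be obtained by erasing each letter $s$ and substituting $L_{r-1}$ for each letter $s^{-1}$. Then
$$F_r^k\beta\succeq F_{r-1}^k\beta^\flat.$$
\end{lemma}

\begin{proof}
Since $F_r$ is central, one copy of it can be placed in front of each $s^{-1}$. Apply \eqref{absorb} at these $k$ places. The resulting word has $p$ letters $s$ and no letter $s^{-1}$. Delete $p-1$ of these letters by (M2), and remove the last by (M1) and (M3). As $F_{r-1}$ is central in $B_{r-1}$, what remains is conjugate to $F_{r-1}^k\beta^\flat$.
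\end{proof}

The next proposition applies Lemma \ref{trade} twice, and is the main step of the construction.

\begin{proposition}
\label{engine}
Let $k\geq 1$ and $\gamma\in B_4$. Suppose that
$$c^{-1}b^{-1}\,\gamma\,abc=u\,c\,v\qquad\text{with }u,v\in B_3.$$
Then the $5$-braid $F_5^k\gamma e$ satisfies $F_5^k\gamma e\succeq\psi$, where $\psi$ is the $3$-braid
$$\psi=
\begin{cases}
t^{3k}\,uv\,b^{-1}&\text{if $k$ is odd,}\\
t^{3k-1}\,uv\,aba^3&\text{if $k$ is even.}
\end{cases}$$
\end{proposition}

\begin{proof}
\textbf{Step 1: removing the fifth strand.} By \eqref{slide}, $e^{-1}(b^2c)^{-1}e=ce^{-1}c^{-1}b^{-2}$. Therefore
\begin{equation}
\label{inflate5}
\gamma e=\gamma\,(b^2c)^k\,e\,(ce^{-1}c^{-1}b^{-2})^k.
\end{equation}
This word has $k$ letters $e^{-1}$. Since $L_4=cba^2bc$, we have $cL_4c^{-1}b^{-2}=c^2ba^2b^{-1}$. Lemma \ref{trade} gives $F_5^k\gamma e\succeq\beta$, where $\beta$ is the $4$-braid
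\begin{equation}
\label{fourbraid}
\beta=T^k\,\gamma\,(b^2c)^k\,(c^2ba^2b^{-1})^k.
\end{equation}

\textbf{Step 2: moving the two powers into $B_3$.} Put $E=a^2b$. Conjugation by $abc$ sends $a$ to $b$ and $b$ to $c$. Conjugation by $bc$ sends $b$ to $c$ and $a$ to $bab^{-1}$. Hence
$$(b^2c)^k=(abc)\,E^k\,(abc)^{-1},\qquad (c^2ba^2b^{-1})^k=(bc)\,(b^2a^2)^k\,(bc)^{-1}.$$
Two applications of \eqref{slide} give
$$(abc)^{-1}bc=c^{-1}(b^{-1}a^{-1}b)c=a\,(c^{-1}b^{-1}c)\,a^{-1}=ab\,c^{-1}\,b^{-1}a^{-1}.$$
Substitute these expressions in \eqref{fourbraid}, move the final $(bc)^{-1}$ to the front, and use the hypothesis. This gives
\begin{equation}
\label{middle}
\beta\sim T^k\cdot ucv\cdot E^kab\cdot c^{-1}\cdot b^{-1}a^{-1}(b^2a^2)^k.
\end{equation}

\textbf{Step 3: removing the fourth strand.} By \eqref{slide}, $cE^{-1}c^{-1}=b^{-1}c^{-1}ba^{-2}$. Therefore
$$c^{-1}=E^{k-1}\,c^{-1}\,(b^{-1}c^{-1}ba^{-2})^{k-1}.$$
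Put this word, which has $k$ letters $c^{-1}$, in place of the $c^{-1}$ in \eqref{middle}. Substituting $L_3=ba^2b$ for each $c^{-1}$ turns it into
$$E^{k-1}\,ba^2b\,(a^2b^2a^{-2})^{k-1}=E^{k-1}\,t\,b^{2k-2}a^{-2}.$$
Lemma \ref{trade} now gives $\beta\succeq\psi$, where
$$\psi=t^{k+1}\,uv\,E^k\,ab\,E^{k-1}\,W\quad\text{and}\quad W=b^{2k-2}a^{-2}b^{-1}a^{-1}(b^2a^2)^k.$$

\textbf{Step 4: simplifying.} From \eqref{twist} we get $b^2a^2=t\,ba^{-2}b^{-1}$, and from \eqref{slide} we get $a^{-2}b^{-1}a^{-1}b=(aba)^{-1}$. Hence
$$W=t^k\,b^{2k-2}(aba)^{-1}a^{-2k}b^{-1}=t^k\,b^{-2}(aba)^{-1}b^{-1}=t^k\,b^{-2}(ba)^{-2}=t^{k-1}b^{-1}a.$$
Thus $\psi=t^{2k}\,uv\,E^k\,ab\,E^{k-1}\,b^{-1}a$. Recall that $E^2=t$. If $k$ is odd, then
$$\psi=t^{3k-1}\,uv\,E\,a^2=t^{3k}\,uv\,b^{-1}.$$
If $k$ is even, then
\[
\psi=t^{3k-1}\,uv\,ab\,E\,b^{-1}a=t^{3k-1}\,uv\,aba^3.\qedhere
\]
\end{proof}

\begin{corollary}
\label{chain}
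Let $k\geq 1$ and $w\in B_3$. Put $i=1$ if $k$ is odd and $i=2$ if $k$ is even. Then the $5$-braid $F_5^k\,ce\,w$ and the $3$-braid $t^{3k}\,w\,b^{-i}a^i$ satisfy
$$F_5^k\,ce\,w\succeq t^{3k}\,w\,b^{-i}a^i.$$
\end{corollary}

\begin{proof}
Let $\gamma=bcwb^{-1}$. Then $\gamma e\sim cew$ and $c^{-1}b^{-1}\gamma\,abc=wb^{-1}ab\cdot c$. So Proposition \ref{engine} applies with $uv=wb^{-1}ab$. For odd $k$ this is the claim. For even $k$, use $b^{-1}ab\cdot aba^3=b^{-2}(ba)^3a^2=t\,b^{-2}a^2$.
\end{proof}

\section{Applications to torus knots}
\label{torus}

\subsection{From five strands to three}

Throughout this subsection $k\geq 1$, and $i$ is $1$ or $2$ according as $k$ is odd or even. The knot $T(5,5k+j)$ is the closure of $F_5^k\delta_5^{\,j}$. The relations $\delta_5\sigma_h=\sigma_{h+1}\delta_5$ for $h\leq 3$ give, by induction, $\delta_5^{\,j}=\delta_4^{\,j}\sigma_4\sigma_3\cdots\sigma_{5-j}$ for $1\leq j\leq 4$. Hence
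\begin{equation}
\label{powers}
\delta_5=abc\cdot e,\qquad \delta_5^2\sim c\,(abc)^2\cdot e,\qquad \delta_5^3\sim cb\,(abc)^3\cdot e,\qquad \delta_5^4\sim T\,cba\cdot e.
\end{equation}

\begin{proposition}
\label{res124}
The following relations hold, with the right hand sides in $B_3$.
\begin{enumerate}
\item $\delta_5^{5k+1}\succeq (ab)^{9k+1}$.
\item $\delta_5^{5k+2}\succeq t^{3k+1}x$, where $x=1$ if $k$ is odd and $x=ab^{-1}$ if $k$ is even.
\item $\delta_5^{5k+4}\succeq t^{3k+2}a$.
\end{enumerate}
\end{proposition}

\begin{proof}
We bring $\delta_5^{\,j}$ to the form $cew$ with $w\in B_3$ and apply Corollary \ref{chain}. Note that if $g,g'\in B_3$, then $gcg'e\sim ce\,g'g$.

\textbf{(1).} We have $\delta_5\sim ce\,ab\sim ce\,ba$, the second conjugation being by $a$. For $w=ba$,
$$wb^{-i}a^i=a^{-i}\,ba\,a^i\sim ab.$$

\textbf{(2).} The braid relations give
$$c\,abc\,abc=a\,bcb\,abc=ab\,c\,aba\,c=aba\,bcb\,a=abab\cdot c\cdot ba.$$
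So $\delta_5^2\sim cew$ with $w=ba\cdot abab=ta^{-1}b$. Then $wb^{-i}a^i\sim t\,a^{i-1}b^{1-i}$.

\textbf{(3).} Since $cb=bcbc^{-1}$, we have $T\,cba=T\,bcbc^{-1}a$. Delete the positive letter $c$. By \eqref{absorb}, the result is
$$T\,b^2c^{-1}a=b^2t\cdot c\cdot ba^2b\,a.$$
So one move (M2) takes $\delta_5^4$ to a conjugate of $cew$ with $w=ba^2b\,a\,b^2t=t^2a^{-1}b^2$. Then $wb^{-i}a^i\sim t^2a^{i-1}b^{2-i}\sim t^2a$.
\end{proof}

The remaining residue contains the pair of Feller and Park, and here we use Proposition \ref{engine} directly.

\begin{proposition}
\label{res3}
We have $\delta_5^{5k+3}\succeq(ab)^{9k+5}$, with the right hand side in $B_3$.
\end{proposition}

\begin{proof}
Since $(abc)^3=T(abc)^{-1}$, equation \eqref{slide} gives
$$cb\,(abc)^3=T\,cbc^{-1}b^{-1}a^{-1}=T\,b^{-1}ca^{-1}.$$
Conjugate this braid by $ba$ if $i=1$, and by $a^{-1}b$ if $i=2$. Both conjugators commute with $e$, so \eqref{powers} shows that $\delta_5^3\sim\gamma e$, where
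\begin{equation}
\label{gamma}
\gamma=T\,ba^{2-i}b^{-1}\,c\,a^{-2}b^{-1}a^{i-1}.
\end{equation}
Now
\begin{align*}
c^{-1}b^{-1}\gamma\,abc
&=T\,a^{2-i}\,(c^{-1}b^{-1}c)\,a^{-2}b^{-1}a^ib\,c\\
&=T\,a^{2-i}b\,c^{-1}\,(ba^2b)^{-1}a^ib\,c\\
&=T\,a^{2-i}ba^i\,(c^{-1}b^{-1}c)\,a^{-2}\\
&=T\,a^{2-i}ba^ib\,c^{-1}\,b^{-1}a^{-2}\\
&=a^{2-i}ba^ib\,t\cdot c\cdot b.
\end{align*}
The second and fourth equalities use \eqref{slide}, the third uses that $ba^2b$ commutes with $a$, and the last uses \eqref{absorb}. So Proposition \ref{engine} applies with $u=a^{2-i}ba^ib\,t$ and $v=b$.

If $k$ is odd, then $\psi=t^{3k+1}abab=(ab)^{9k+5}$. If $k$ is even, then $uv=t^2a^{-2}b$, and
\[
\psi=t^{3k+1}a^{-2}\,bab\,a^3=t^{3k+1}a^{-1}ba^4\sim t^{3k+1}a^2ba=(ab)^{9k+5}.\qedhere
\]
\end{proof}

\subsection{The cobordism distance}

Propositions \ref{res124} and \ref{res3} can be combined in one statement.

\begin{proposition}
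\label{combined}
For every $n\geq 6$ prime to $5$, there is a $3$-braid $\psi_n$ of exponent sum $4n-2-D(n)$ such that $\delta_5^{\,n}\succeq\psi_n$ and, for every $m\geq 1$ prime to $3$, either $\psi_n\succeq(ab)^m$ or $(ab)^m\succeq\psi_n$.
\end{proposition}

\begin{proof}
Write $n=5k+j$, and let $\psi_n$ be the $3$-braid found above. Its exponent sum is $18k+2$, $18k+6$, $18k+10$ or $18k+13$ for $j=1,2,3,4$, as required.

Clearly $(ab)^{m+1}\succeq(ab)^m$ for all $m$, which settles $j=1$ and $j=3$. If $j=2$ or $j=4$, then $\psi_n=t^rx$ for some $r$, with $x\in\{1,\,ab^{-1},\,a\}$. Write $x=a^pb^q$, so that $|p|,|q|\leq 1$. Move (M2) lowers either exponent by one, and so
$$(ab)^{3r+1}=t^rab\succeq t^rx\succeq t^ra^{-1}b^{-1}\sim(ab)^{3r-1}.$$
Since $m\neq 3r$, the claim follows.
\end{proof}

\begin{theorem}
\label{main}
Let $m\geq 1$ be prime to $3$, and let $n\geq 6$ be prime to $5$. Put $K=T(3,m)$ and $J=T(5,n)$. Then
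\begin{align*}
d(K,J)&=\max\Bigl\{|\tau(K)-\tau(J)|,\ \tfrac32\bigl|\Upsilon_K(\tfrac23)-\Upsilon_J(\tfrac23)\bigr|\Bigr\}\\
&=\max\{|2n-1-m|,\ |2n-1-m-D(n)|\}.
\end{align*}
\end{theorem}

\begin{proof}
Put $y=2n-1-m$ and $D=D(n)$. By Corollary \ref{lower} and its proof, the two maxima agree and are lower bounds for $d(K,J)$.

Let $\psi_n$ be as in Proposition \ref{combined}. Then
$$\ell(\delta_5^{\,n})=4n-4,\qquad \ell(\psi_n)=4n-4-D,\qquad \ell((ab)^m)=2m-2.$$
So $D$ saddle moves lead from $J$ to the closure of $\psi_n$, and $|2y-D|$ further saddle moves lead to $K$. The resulting cobordism has genus
\[
\tfrac12\bigl(D+|2y-D|\bigr)=\max\{|y|,\,|y-D|\}.\qedhere
\]
\end{proof}

\begin{remark}
Mirroring both knots preserves the distance, and $\tau$ shows that the distance between a positive and a negative torus knot is the sum of their slice genera. So Theorem \ref{main} determines the distance between any two torus knots of braid indices three and five. The invariant $\Upsilon$ does not suffice for all pairs of braid indices. Feller and Park \cite{fp} show that $d(T(5,17),T(7,12))\geq 2$, although $\Upsilon$ does not obstruct a genus one cobordism.
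\end{remark}

Following \cite{fel}, a cobordism between $K$ and $J$ is \emph{optimal} if its genus is $|g_4(K)-g_4(J)|$. Feller asks whether two positive torus knots joined by an optimal cobordism are always joined by an algebraic one, and proves this for braid indices $(2,3)$ and $(2,4)$. The same holds for braid indices $(3,5)$.

\begin{corollary}
\label{optimal}
For $m$ and $n$ as in Theorem \ref{main}, the following are equivalent.
\begin{enumerate}
\item There is an optimal cobordism between $T(3,m)$ and $T(5,n)$.
\item $5m\leq 9n-2$.
\item There is an algebraic cobordism between $T(3,m)$ and $T(5,n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Keep the notation $y$ and $D$ from the previous proof, and note that $D>0$. By Theorem \ref{main}, statement (1) holds exactly when $2y\geq D$. For $n=5k+1$, $5k+2$, $5k+3$, $5k+4$, this says that $m$ is at most $9k+1$, $9k+3$, $9k+5$, $9k+6$ respectively. That is statement (2). Algebraic cobordisms are optimal by the theorem of Kronheimer and Mrowka (see \cite{fel}), so (3) implies (1).

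Suppose that $2y\geq D$. Then $\ell(\psi_n)\geq\ell((ab)^m)$, and Proposition \ref{combined} gives $\delta_5^{\,n}\succeq(ab)^m$. Call a braid \emph{good} if it equals $\beta'P$, where $\beta'$ is a quasipositive braid with closure $T(3,m)$ and $P$ is a product of bands. The $3$-braid $(ab)^m$ is good. Goodness is preserved by conjugation. It is preserved by the inverses of (M2) and (M3), because
$$u\sigma_hv=uv\cdot v^{-1}\sigma_hv\qquad\text{and}\qquad \beta'P\sigma_{r-1}=\beta'\sigma_{r-1}\cdot\sigma_{r-1}^{-1}P\sigma_{r-1}.$$
Hence $\delta_5^{\,n}$ is good, and Lemma \ref{alg} gives (3).
\end{proof}

\subsection{Genus one cobordisms}

Feller and Park list six families of pairs of torus knots in \cite[Theorem 1.2]{fp}. They obstruct the other pairs with the Hom--Wu invariant $\nu^+$, using a formula of Bodn\'ar, Celoria and Golla \cite{bcg}. The following combines their Theorem 1.2 and Proposition 1.4.

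\begin{theorem}[Feller--Park]
\label{fpthm}
Let $K$ and $J$ be distinct nontrivial positive torus knots. If $\{K,J\}$ belongs to one of the six families, then $d(K,J)=1$. The inequality
\begin{equation}
\label{nu}
\max\{\nu^+(K\#-J),\ \nu^+(J\#-K)\}\leq 1
\end{equation}
holds if and only if $\{K,J\}$ belongs to one of these families or equals $\{T(3,14),T(5,8)\}$. If \eqref{nu} fails, then $d(K,J)\geq 2$.
\end{theorem}

\begin{corollary}
\label{genusone}
We have $d(T(3,14),T(5,8))=1$. Consequently, two distinct nontrivial positive torus knots are at distance one if and only if they satisfy \eqref{nu}.
\end{corollary}

\begin{proof}
For $m=14$ and $n=8$, we have $2n-1-m=1$ and $D(n)=2$. Apply Theorems \ref{main} and \ref{fpthm}.
\end{proof}

\section{Applications to Lagrangian cobordisms and fiber surfaces}
\label{lagrangian}

A positive braid $\beta$ determines a Legendrian link $\Lambda_\beta$ in the standard contact $\mathbb{R}^3$. For $\beta=\delta_p^{\,q}$, this is the representative $\Lambda_{p,q}$ of $T(p,q)$ with maximal Thurston--Bennequin number. Call a positive word in $B_r$ \emph{full} if it contains every generator. We need the following facts. The first is \cite[Corollary 1.13]{evhm}, the second is a case of \cite[Lemma 1.6]{fp}, and the third is due to Stallings \cite{sta} (see also \cite[Remark 1.9]{fp}).

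\begin{proposition}[Etnyre--Van Horn-Morris, Feller--Park, Stallings]
\label{facts}
Let $\beta$ and $\beta'$ be full positive words, possibly on different numbers of strands, and let $\sigma_h$ be a generator occurring in $\beta$.
\begin{enumerate}
\item If $\beta$ and $\beta'$ have isotopic closures, then $\Lambda_\beta$ and $\Lambda_{\beta'}$ are Legendrian isotopic.
\item There is a decomposable Lagrangian cobordism from $\Lambda_\beta$ to $\Lambda_{\beta\sigma_h}$.
\item The closure of $\beta$ is fibered, and plumbing a positive Hopf band to its fiber surface gives the fiber surface of the closure of $\beta\sigma_h$.
\end{enumerate}
\end{proposition}

The words in Section \ref{removing} contain negative letters. For the pair $T(3,14)$, $T(5,8)$, the full twists absorb all of them.

\begin{lemma}
\label{positive}
There are full positive words $P\in B_5$ and $Q\in B_4$ such that
\begin{enumerate}
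\item the closure of $Pe$ is $T(5,8)$,
\item the closures of $P$ and $Qc$ are isotopic, and
\item the closure of $Q$ is $T(3,14)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $k=i=1$ in \eqref{gamma}, so that $\gamma=T\,bab^{-1}ca^{-2}b^{-1}$ and $\delta_5^8\sim F_5\gamma e$. By \eqref{inflate5} and \eqref{absorb},
$$F_5\gamma e=\gamma\,b^2c\cdot e\cdot cT\cdot e\cdot cba^2b^{-1}\sim X\,e\,Y\,e,$$
where $Y=cT$ and
$$X=cba^2b^{-1}\,\gamma\,b^2c=T\,c\,(ba^3b^{-1})\,ca^{-2}bc=T\,a^{-1}cb^3c\,a^{-1}bc.$$
Let $\Delta$ be the positive half twist in $B_4$. Then $\Delta^2=T$, and conjugation by $\Delta$ fixes $b$ and interchanges $a$ and $c$. Therefore
$$X=(\Delta c^{-1})\,ab^3a\,(\Delta a^{-1})\,bc.$$
Both $\Delta c^{-1}$ and $\Delta a^{-1}$ can be written as positive words. So $P=XeY$ is a full positive word, and (1) holds.

The closure of $P$ is the closure of the $4$-braid $XY$, which is conjugate to the braid $\beta$ of \eqref{fourbraid}. In the proof of Proposition \ref{res3} we found $ucv=abab\,t\,c\,b$. So \eqref{middle} and \eqref{absorb} give
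\begin{align*}
\beta&\sim T\cdot abab\,t\,c\,b\cdot a^2bab\cdot c^{-1}\cdot b^{-1}a^{-1}b^2a^2\\
&=abab\,t\cdot c\cdot ba^2bab\,t\cdot c\cdot bab^2a^2.
\end{align*}
Hence (2) holds for the full positive word
$$Q=bab^2a^2\cdot abab\,t\cdot c\cdot ba^2bab\,t.$$

The letter $c$ occurs once in $Q$. So $Q$ has the same closure as the $3$-braid
$$t^2\,abab\cdot ba^2bab\cdot bab^2a^2=t^2\,(ab)^2\cdot ba^2b\cdot(ab^2)^2\cdot a^2=t^4(ab)^2=(ab)^{14},$$
where we used \eqref{twist}. This proves (3).
\end{proof}

\begin{theorem}
\label{lag}
There is a decomposable Lagrangian cobordism of genus one from $\Lambda_{3,14}$ to $\Lambda_{5,8}$. The fiber surface of $T(5,8)$ is obtained from that of $T(3,14)$ by plumbing two positive Hopf bands in succession.
\end{theorem}

\begin{proof}
Let $P$ and $Q$ be as in Lemma \ref{positive}. Proposition \ref{facts}(1) gives Legendrian isotopies
$$\Lambda_{3,14}\cong\Lambda_Q,\qquad \Lambda_{Qc}\cong\Lambda_P,\qquad \Lambda_{Pe}\cong\Lambda_{5,8}.$$
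Proposition \ref{facts}(2) gives decomposable cobordisms from $\Lambda_Q$ to $\Lambda_{Qc}$ and from $\Lambda_P$ to $\Lambda_{Pe}$. Each consists of a single saddle, so their concatenation has genus one. The second statement follows in the same way from Proposition \ref{facts}(3), since the fiber surface of a fibered link is unique up to isotopy.
\end{proof}

The pair $(\Lambda_{3,14},\Lambda_{5,8})$ was the only case left open in \cite[Theorem 1.8]{fp}. So Theorem \ref{lag} also completes the classification of genus one exact Lagrangian cobordisms between the knots $\Lambda_{p,q}$.

\end{document}
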